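\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\epsi}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\var}{\mathrm{var}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The exact distance between fluid queues\\ and Markov-modulated Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
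Latouche and Nguyen showed that a Markov-modulated Brownian motion is the weak
limit of fluid queues whose direction flips at a rate $\lambda\to\infty$, and
that the stationary distributions of the reflected processes converge. We find
the exact size of the error in both statements. A fluid queue has bounded speed,
and this keeps it at an explicit distance from the Brownian path. We construct a
coupling which attains that distance up to $o(\lambda^{-1/2})$, and we show that
no coupling does better. For standard Brownian motion on $[0,T]$, the optimal
uniform error is $(\log(4\lambda T)+G+o(1))/(4\sqrt\lambda)$, where $G$ has the
Gumbel distribution.

The stationary distributions converge in total variation at the exact rate
$\lambda^{-1/2}$, and we identify the first-order term. In both results, some
phases may have zero variance.
\end{abstract}

\section{Introduction}

The aim of this paper is to measure how far the fluid queues of Latouche and
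Nguyen~\cite{LN} are from the Markov-modulated Brownian motion (MMBM) which they
approximate, both along sample paths and in equilibrium.

An MMBM is a process $\{Y(t),\kappa(t)\}$ in which the \emph{phase} $\kappa$ is
a finite Markov chain and the \emph{level} is
\[
Y(t)=\int_0^t\mu_{\kappa(s)}\ud s+\int_0^t\sigma_{\kappa(s)}\ud B(s),
\]
where $B$ is a standard Brownian motion independent of $\kappa$. The
approximating fluid queue has the level
\[
L_\lambda(t)=\int_0^t\bigl(\mu_{\varphi_\lambda(s)}
 +\sqrt\lambda\,\sigma_{\varphi_\lambda(s)}\beta_\lambda(s)\bigr)\ud s .
\]
Here $\varphi_\lambda$ has the same law as $\kappa$, and $\beta_\lambda$ is an
independent sign which flips at rate $\lambda$. Extending work of
Ramaswami~\cite{Ram}, Latouche and Nguyen prove that
$\{L_\lambda,\varphi_\lambda\}$ converges weakly to $\{Y,\kappa\}$. They also
prove that, if all variances are positive and the mean drift is negative, the
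stationary distributions of the processes reflected at zero converge. They treat
two boundaries in~\cite{LN2}. No rate is given in either paper.

Later work has given upper bounds on the pathwise error. Nguyen and
Peralta~\cite{NP} couple an MMBM with positive variances to a slightly different
family of fluid queues, with a uniform error $O(\lambda^{-1/4}\log\lambda)$.
When there is one phase and no drift, $L_\lambda$ is the telegraph, or uniform
transport, process. Rates for that process go back to Gorostiza and
Griego~\cite{GG} and to Cs\"org\H{o} and Horv\'ath~\cite{CH}. Barrera and
Lukkarinen~\cite{BL} bound a Wasserstein distance, for the $L^2$ norm on paths,
by $O(\lambda^{-1/4}\sqrt{\log\lambda})$; see also~\cite{BLP}. Still for one
phase, the better order $\lambda^{-1/2}\log\lambda$ may be obtained, with an
unspecified constant, from the theorem of Koml\'os, Major and
Tusn\'ady~\cite{KMT} in its version for Markov chains (Merlev\`ede and
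Rio~\cite{MR}).

We obtain the optimal error itself, for an arbitrary MMBM. The obstruction is of
the Erd\H{o}s--R\'enyi type~\cite{ER}: over some short interval, $Y$ moves faster
than $L_\lambda$ is able to. We prove that there is no other obstruction. This
gives the best constant in front of $\lambda^{-1/2}\log\lambda$, the next term,
and the limit law of the fluctuations.

The pathwise result is Theorem~\ref{t:path} in Section~\ref{s:path}. In
Section~\ref{s:stat} we expand the stationary distribution in total variation
(Theorem~\ref{t:stat}), without assuming that all variances are positive. The
two sections are independent. The construction of the coupling is in the
Appendix.

\section{Markov-modulated Brownian motion}\label{s:path}

The phases belong to $\cM=\{1,\ldots,m\}$. The generator $Q$ of $\kappa$ is
irreducible, with stationary vector $\bs\alpha$. We write $D=\diag(\mu_i)$,
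$\Theta=\diag(\sigma_i)$ and $V=\Theta^2$, where $\sigma_i\ge0$.

\begin{ass}
The phases $\kappa(0)$ and $\varphi_\lambda(0)$ have distribution $\bs\alpha$,
and $\beta_\lambda(0)$ is uniform on $\{+1,-1\}$.
\end{ass}

We fix a horizon $T>0$. We write $\|\cdot\|$ for the supremum norm on the time
interval under consideration, and $o_{\P}$, $O_{\P}$ for orders in probability.
The \emph{sojourns} of $\kappa$ are its maximal intervals of constancy in
$[0,T]$. Define
\begin{equation}\label{e:Omega}
\Omega_\lambda=\frac12\sup\Bigl\{|Y(t)-Y(s)-\mu_{\kappa(s)}(t-s)|
 -\sqrt\lambda\,\sigma_{\kappa(s)}(t-s)\Bigr\},
\end{equation}
where the supremum is over all $s\le t$ in a common sojourn. During a sojourn in
phase $i$, the function $L_\lambda(t)-\mu_it$ is Lipschitz with constant
$\sqrt\lambda\sigma_i$. Therefore
\begin{equation}\label{e:obstruction}
\|L_\lambda-Y\|\ge\Omega_\lambda\qquad\text{whenever }\varphi_\lambda=\kappa .
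\end{equation}
Let $\sigma_*=\max_{t\le T}\sigma_{\kappa(t)}$, and let $T_*$ be the time in
$[0,T]$ during which $\sigma_{\kappa(t)}=\sigma_*$. By $G$ we denote a random
variable independent of $\kappa$ with $\P[G\le z]=\exp(-e^{-z})$.

It is convenient to stretch time by the factor $\lambda$. Let $\beta$ be a sign
which is initially uniform and flips at rate one, let
$X(t)=\int_0^t\beta(s)\ud s$, and let $W$ be a standard Brownian motion. For a
continuous function $g$ on an interval $I$, put
\[
\omega(g;I)=\tfrac12\sup\bigl\{|g(t)-g(s)|-(t-s):\ s\le t\text{ in }I\bigr\}.
\]

The first lemma follows from a classical argument for two-sided cusum tests
(see Siegmund~\cite{Sie}).

\begin{lem}\label{l:gumbel}
As $n\to\infty$, $4\,\omega(W;[0,n])-\log(4n)$ converges in distribution to $G$.
\end{lem}

\begin{proof}
The processes $R^\pm(t)=\sup_{s\le t}\{\pm(W(t)-W(s))-(t-s)\}$ are reflected
Brownian motions with drift $-1$. Let $\zeta^\pm$ be their first passage times
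to $y>0$, and let $\zeta=\min(\zeta^+,\zeta^-)$. Solving $u''/2-u'=\theta u$
with $u'(0)=0$ and $u(y)=1$, we get
\[
\phi:=\E e^{-\theta\zeta^+}
 =\frac{\gamma e^{-y}}{\gamma\cosh\gamma y-\sinh\gamma y},
\qquad\gamma=\sqrt{1+2\theta}.
\]
The sum $R^++R^-$ decreases while both terms are positive, so it is at most $y$
up to time $\zeta$. Hence one of the two processes is at zero at time $\zeta$.
The Markov property and symmetry give
$\phi=\frac12(1+\phi)\E e^{-\theta\zeta}$.

Take $\theta=\theta'e^{-2y}$ and let $y\to\infty$. Then
$\phi\to(1+\theta'/2)^{-1}$ and $\E e^{-\theta\zeta}\to(1+\theta'/4)^{-1}$, so
that $4e^{-2y}\zeta$ is asymptotically exponential with mean one. Finally,
$\omega(W;[0,n])<y/2$ if and only if $\zeta>n$.
\end{proof}

The next lemma carries the weight of the argument. Its proof is long, and is
given in the Appendix.

\begin{lem}\label{l:key}
For every $q\ge1$ there are constants $C_q$ and $n_q$ with the following
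property. For all real $n\ge n_q$ and $|d|\le\sqrt{\log n}$, there is a coupling
of $(X,\beta)$ and $W$ on $[0,n]$ such that
\begin{align}
&\P\bigl[\|d+X-W\|>\omega(W;[0,n])+1/\log n\bigr]\to0
 \quad\text{as $n\to\infty$, uniformly in $d$,}\label{e:keya}\\
&\P\bigl[|X(n)-W(n)|>1\ \text{ or }\ \|X-W\|>C_q\log n\bigr]\le C_qn^{-q}.
 \label{e:keyb}
\end{align}
\end{lem}

\begin{thm}\label{t:path}
The following hold as $\lambda\to\infty$.
\begin{enumerate}
\item[(i)] Conditionally on $\kappa$,
$4\sqrt\lambda\,\Omega_\lambda-\sigma_*\log(4\lambda T_*)$ converges in
distribution to $\sigma_*G$.
\item[(ii)] There are couplings with $\varphi_\lambda=\kappa$ and
$\|L_\lambda-Y\|=\Omega_\lambda+o_{\P}(\lambda^{-1/2})$.
\item[(iii)] For all couplings, whether or not the phases agree,
$\|L_\lambda-Y\|\ge\Omega_\lambda-o_{\P}(\lambda^{-1/2})$.
\end{enumerate}
\end{thm}

\begin{proof}
We take the three statements in turn.

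(i) Put $W(u)=\sqrt\lambda B(u/\lambda)$. Given $\kappa$, let $I_1,\ldots,I_N$
be the sojourns, and let $s_k$ be the value of $\sigma_\kappa$ on $I_k$. Then
$\sqrt\lambda\,\Omega_\lambda=\max_ks_k\,\omega(W;\lambda I_k)$, and the terms
are independent. If $\sigma_*=0$ there is nothing to prove. Otherwise,
Lemma~\ref{l:gumbel} shows that the terms with $s_k<\sigma_*$ are asymptotically
irrelevant. The limiting distribution functions of the others multiply to
$\prod\exp(-e^{-z}|I_k|/T_*)=\exp(-e^{-z})$.

(ii) Take $\varphi_\lambda=\kappa$ and $\beta_\lambda(t)=\beta(\lambda t)$. Then
\[
e(u):=\sqrt\lambda\,(L_\lambda-Y)(u/\lambda)
 =\int_0^u\sigma_{\kappa(s/\lambda)}\ud(X-W)(s).
\]
We condition on $\kappa$ and construct $X$ and $W$ on $\lambda I_1$,
$\lambda I_2,\ldots$ in succession. Suppose that $e=O_{\P}(1)$ at the start of
$\lambda I_k$. If $s_k=0$, then $e$ is constant on that interval and we let $X$
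and $W$ run independently.

If $s_k>0$, we think of $\beta$ as being redrawn uniformly at rate $2$. We let
$X$ and $W$ run independently until the next redraw, and $e$ remains
$O_{\P}(1)$. On the rest of the interval we apply Lemma~\ref{l:key} to the
increments of $X$ and $W$, with $d=e/s_k$. (If $d$ is too large we use $d=0$,
and if the interval is too short we use the independent coupling. Both events
have vanishing probability.) By \eqref{e:keya} and Lemma~\ref{l:gumbel}, the
supremum of $|e|$ over $\lambda I_k$ is at most
$s_k\,\omega(W;\lambda I_k)+o_{\P}(1)$. By \eqref{e:keyb}, $e=O_{\P}(1)$ at the
end of the interval, and the induction continues.

At each stage the new increments have the correct marginal laws given the past.
So $(X,\beta)$ and $W$ have the correct laws, and each is independent of
$\kappa$. We have shown that
$\sup|e|\le\sqrt\lambda\,\Omega_\lambda+o_{\P}(1)$, and \eqref{e:obstruction}
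gives the reverse inequality.

(iii) By (i), we need only consider the event
$A=\{\|L_\lambda-Y\|\le\lambda^{-1/4}\}$. Let $[g]_t$ be the sum of the squared
increments of $g$ along the grid $\lambda^{-1/4}\mathbb Z$, up to time $t$. On
$A$,
\[
\bigl|[L_\lambda]_t^{1/2}-[Y]_t^{1/2}\bigr|\le2\sqrt T\lambda^{-1/8}.
\]
Now $[Y]_t\to\int_0^t\sigma^2_\kappa$ uniformly in probability. The same
inequality, applied to the coupling in (ii), shows that
$[L_\lambda]_t-\int_0^t\sigma^2_{\varphi_\lambda}\to0$ uniformly in probability,
and this statement does not depend on the coupling. Hence there are numbers
$\gamma=\gamma_\lambda\to0$ such that, on $A$,
\[
\sup_{t\le T}\Bigl|\int_0^t(\sigma^2_{\varphi_\lambda(s)}
 -\sigma^2_{\kappa(s)})\ud s\Bigr|=o_{\P}(\gamma).
\]

Let $I_k'$ be $I_k$ with a length $\gamma$ removed at each end. With probability
tending to one, all the sojourns of $\varphi_\lambda$ are longer than $\gamma$.
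In that case, each $t\in I_k'$ is an end point of an interval of length
$\gamma/2$ on which both phases are constant. Since there are finitely many
variances, it follows that $\sigma_{\varphi_\lambda}=s_k$ throughout every
$I_k'$ on $A$, outside an event of vanishing probability.

Then $\|L_\lambda-Y\|\ge\Omega'_\lambda$, where $\Omega_\lambda'$ is defined by
\eqref{e:Omega} with the intervals $I_k'$ and the speeds
$\sqrt\lambda s_k+2\max_j|\mu_j|$. If $s_k>0$, the speed has been multiplied by
a factor $\theta=1+O(\lambda^{-1/2})$. By Brownian scaling, this replaces
$\omega(W;[0,n])$ by a variable distributed as
$\theta^{-1}\omega(W;[0,\theta^2n])$. Thus $\Omega'_\lambda$ also satisfies (i).
We have $\Omega'_\lambda\le\Omega_\lambda$, and the two variables have the same
limit law under the same normalization. So
$\sqrt\lambda(\Omega_\lambda-\Omega'_\lambda)\to0$ in probability.
\end{proof}

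\begin{cor}
For $1\le p<\infty$, the Wasserstein distance between $L_\lambda$ and $Y$ in the
uniform norm on $[0,T]$ satisfies
\[
\inf_{\text{couplings}}\bigl(\E\|L_\lambda-Y\|^p\bigr)^{1/p}
=\Bigl(\tfrac14(\E\sigma_*^p)^{1/p}+o(1)\Bigr)\frac{\log\lambda}{\sqrt\lambda}.
\]
\end{cor}

\begin{proof}
The lower bound follows from (i), (iii) and Fatou's lemma. For the upper bound,
use the coupling in (ii) with $q=4p$. By \eqref{e:keyb} and the Cauchy--Schwarz
inequality, the oscillation of $e$ over each sojourn has conditional $L^{2p}$
norm $O(\log\lambda)$. Since $N$ has moments of all orders,
$\sup|e|/\log\lambda$ is bounded in $L^{2p}$. It converges to $\sigma_*/4$ in
probability, and therefore in $L^p$.
\end{proof}

\begin{rem}
To compare with the almost sure rate in \cite{NP}, take $\lambda=2n^2$ and apply
Lemma~\ref{l:key} once on $[0,\lambda T]$, independently of $\kappa$, with the
same $B$ and $\kappa$ for all $n$. Since
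$\sup|e|\le2N\sigma_*\|X-W\|$, the Borel--Cantelli lemma gives
$\|L_\lambda-Y\|=O(n^{-1}\log n)$ almost surely, instead of
$O(n^{-1/2}\log n)$. The upper bounds of this section carry over to the
processes reflected at zero at the cost of a factor $2$. We do not claim that
this factor is sharp.
\end{rem}

\section{Stationary distribution}\label{s:stat}

We now reflect both levels at zero, and we put $\epsi=1/\sqrt\lambda$.

\begin{ass}\label{a:drift}
The mean drift $\bar\mu=\bs\alpha D\bs1$ is negative, and $\Theta\ne0$.
\end{ass}

The second condition only excludes the case in which the two processes are the
same. Let $\pi$ and $\pi_\lambda$ be the stationary laws of the level and the
phase in $\cM$, for the reflected MMBM and the reflected fluid queue. We write
$\|\cdot\|_\var$ for the variation norm of a signed measure.

We first recall the form of $\pi$ (Asmussen~\cite{Asm}; Ivanovs~\cite[Sections
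2.2 and 3]{Iva}). Let $\cP=\{i:\sigma_i>0\text{ or }\mu_i>0\}$, let
$\Delta=\diag(\bs\alpha)$, and let a subscript $\cP$ denote restriction to
$\cP$. The upward first passage probabilities of the MMBM with generator
$Q^*=\Delta^{-1}Q^{\sf T}\Delta$ have the form $\Pi e^{\Lambda x}$. Here
$\Lambda$ is a transient generator on $\cP$, the matrix $\Pi$ is nonnegative,
and its rows in $\cP$ form the identity matrix. One has
$\frac12V\Pi\Lambda^2-D\Pi\Lambda+Q^*\Pi=0$ and
$\pi((x,\infty)\times\{i\})=\alpha_i(\Pi e^{\Lambda x}\bs1)_i$. With
$K=\Delta_\cP^{-1}\Lambda^{\sf T}\Delta_\cP$ and
$\Gamma=\Delta_\cP^{-1}\Pi^{\sf T}\Delta$, these relations become
\begin{equation}\label{e:K}
\tfrac12K^2\Gamma V-K\Gamma D+\Gamma Q=0,\qquad
\pi\bigl((x,\infty)\times\{i\}\bigr)=(\bs\alpha_\cP e^{Kx}\Gamma)_i .
\end{equation}
If all variances are positive, then $\Gamma=I$ and $\Theta^{-1}K\Theta$ is the
matrix $K_0$ of \cite{LN}.

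The pair $(\beta_\lambda,\varphi_\lambda)$ has generator and rate matrix
\[
Q_\lambda=\begin{bmatrix}Q-\lambda I&\lambda I\\ \lambda I&Q-\lambda I\end{bmatrix},
\qquad
C_\lambda=\begin{bmatrix}D+\Theta/\epsi&0\\0&D-\Theta/\epsi\end{bmatrix},
\]
and its stationary vector is $\bs\rho=\frac12[\bs\alpha\ \ \bs\alpha]$. Let
$\pi_\lambda^\pm$ be the stationary law of the level and this pair.

The next lemma shows, uniformly in $\lambda$, that an approximate solution of
the balance equations is close to $\pi_\lambda^\pm$. The argument is the
comparison of generators used in Stein's method (see Braverman and
Dai~\cite{BD}).

\begin{lem}\label{l:stab}
Let $\bs F(x)$, $x\ge0$, be a smooth row vector which decays exponentially along
with its first two derivatives. Suppose that $F_s(0)=\rho_s$ for every state $s$
with a positive rate. Let $\tilde\pi$ be the signed measure with density
$-\bs F'$ and mass $\bs\rho-\bs F(0)$ at zero, and put
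$\bs R=\bs FQ_\lambda-\bs F'C_\lambda$. Then
\[
\|\tilde\pi-\pi^\pm_\lambda\|_\var\le
C\Bigl(|\bs R(0)|+\int_0^\infty(1+x)|\bs R'(x)|\ud x\Bigr),
\]
where $C$ depends neither on $\bs F$ nor on $\lambda\ge1$.
\end{lem}

\begin{proof}
We first couple two copies of the reflected queue, started at the levels $x$ and
$0$ in arbitrary states. Let $\bs h$ solve $Q\bs h=\bar\mu\bs1-D\bs1$, and let
$\bs k=\epsi^{-1}(2\lambda I-Q)^{-1}\Theta\bs1=O(\epsi)$. Then
\[
L_\lambda(t)-\bar\mu t+h_{\varphi_\lambda(t)}
 +\beta_\lambda(t)k_{\varphi_\lambda(t)}
\]
is a martingale. It has jumps of size $O(1)$ at a rate $O(1)$ and jumps of size
$O(\epsi)$ at rate $\lambda$. So its predictable quadratic variation grows at a
rate bounded uniformly in $\lambda$.

Run the two signs independently until they meet and together afterwards, and do
the same for the two phases. Both pairs have merged at a time $S$ with $\E S\le
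C$. By Doob's inequality, the higher of the two levels at time $S$ has
expectation at most $x+C$. After time $S$, the copies coalesce at the latest
when the higher one reaches zero. From level $z$ this takes an expected time of
at most $(z+C)/|\bar\mu|$, by optional stopping. Thus the expected coalescence
time is at most $C(1+x)$.

Let $P_t$ be the transition semigroup of the reflected queue, and let $\bs u$ be
a bounded Lipschitz function, written as a column vector. As $t\downarrow0$, the
quotient $(P_t\bs u-\bs u)/t$ remains bounded. It converges to
$C_\lambda\bs u'+Q_\lambda\bs u$ at almost every $x>0$, and to
$Q_\lambda\bs u(0)$ at $x=0$ in the states with a nonpositive rate. These are
the only states in which $\tilde\pi$ has mass at zero. Integrating by parts and
using $\bs\rho Q_\lambda=\bs0$, we obtain
\[
\lim_{t\downarrow0}\tilde\pi(P_t\bs u-\bs u)/t
=\int_0^\infty\bs R\,\bs u'\ud x=\varrho(\bs u),
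\qquad\text{where }\varrho=-\bs R(0)\delta_0-\bs R'(x)\ud x .
\]
The reflection map is Lipschitz in the initial level, so we may apply this to
$P_t\bs u$ as well. The Lipschitz function $t\mapsto\tilde\pi(P_t\bs u)$
therefore has right derivative $\varrho(P_t\bs u)$. Since $\tilde\pi$ has total
mass one,
\[
\pi_\lambda^\pm(\bs u)-\tilde\pi(\bs u)=\int_0^\infty\varrho(P_t\bs u)\ud t .
\]
The measure $\varrho$ has total mass zero, so the coupling bounds the right-hand
side by $C\sup|\bs u|\int(1+x)\ud|\varrho|$. Bounded Lipschitz functions
determine the variation norm, and the lemma follows.
\end{proof}

\begin{thm}\label{t:stat}
Under Assumption~\ref{a:drift}, let
$\bs c=-\frac12\bs\alpha_\cP K\Theta_\cP$. Let $\nu$ be the signed measure with
mass $\bs c\Gamma$ at zero and density $\bs cKe^{Kx}\Gamma$ on $(0,\infty)$.
Then
\begin{equation}\label{e:stat}
\bigl\|\pi_\lambda-\pi-\lambda^{-1/2}\nu\bigr\|_\var=O(\lambda^{-1}).
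\end{equation}
Moreover, $c_i>0$ whenever $\sigma_i>0$. Hence $\nu\ne0$, and
$\sqrt\lambda\,\|\pi_\lambda-\pi\|_\var$ converges to the positive limit
$\|\nu\|_\var$.
\end{thm}

\begin{proof}
We look for a vector $\bs F=\frac12[\bs p+\bs r\ \ \ \bs p-\bs r]$ to use in
Lemma~\ref{l:stab}. The sum and the difference of the two halves of $\bs R$ are
\[
\bs R_1=\bs pQ-\bs p'D-\bs r'\Theta/\epsi,\qquad
\bs R_2=\bs rQ-2\bs r/\epsi^2-\bs r'D-\bs p'\Theta/\epsi .
\]
For a row vector $\bs a$ indexed by $\cP$, put
\[
\bs p=\bs ae^{Kx}\Gamma,\qquad
\bs q_0=-\tfrac12\bs p'\Theta,\qquad
\bs q_1=\tfrac12(\bs q_0Q-\bs q_0'D),\qquad
\bs r=\epsi\bs q_0+\epsi^3(\bs q_1-\bs z).
\]
The vector $\bs z$ is a boundary layer: $z_i(x)=q_{1,i}(0)e^{-2\lambda x/\mu_i}$
if $\sigma_i=0$ and $\mu_i>0$, and $z_i=0$ otherwise. We have
$\bs z\Theta=\bs0$ and $\bs z'D+2\lambda\bs z=\bs0$. With \eqref{e:K}, this
gives
\[
\bs R_1=-\epsi^2\bs q_1'\Theta,\qquad
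\bs R_2=\epsi^3(\bs q_1Q-\bs q_1'D-\bs zQ).
\]
For bounded $\bs a$, the bound in Lemma~\ref{l:stab} is therefore $O(\epsi^2)$.

For small $\epsi$, the states with a positive rate are $(+,i)$ with
$\sigma_i>0$, and $(\pm,i)$ with $\sigma_i=0$ and $\mu_i>0$. In the second case
$r_i(0)=0$ by construction. So the boundary condition of the lemma reduces to
$(\bs p(0)+\bs r(0))_\cP=\bs\alpha_\cP$. This is a linear system of the form
\[
\bs a\bigl(I-\tfrac\epsi2K\Theta_\cP+O(\epsi^3)\bigr)=\bs\alpha_\cP ,
\]
and its solution is $\bs a=\bs\alpha_\cP-\epsi\bs c+O(\epsi^2)$. When we sum
over the sign, $\tilde\pi$ becomes the measure with density $-\bs p'$ and mass
$\bs\alpha-\bs p(0)$ at zero. That measure is $\pi+\epsi\nu+O(\epsi^2)$ in
variation norm, which proves \eqref{e:stat}.

Finally, let $\bs w(x)=\bs\alpha-\bs\alpha_\cP e^{Kx}\Gamma\ge\bs0$, and suppose
that $\sigma_i>0$. Then $w_i(0)=0$ and $c_i=\sigma_iw_i'(0)/2\ge0$. By
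\eqref{e:K},
\[
\tfrac12\sigma_i^2w_i''-\mu_iw_i'+Q_{ii}w_i=-\sum_{j\ne i}w_jQ_{ji}\le0 .
\]
The characteristic roots of the left-hand side are real, so its fundamental
solution is nonnegative. If $w_i'(0)$ were zero, variation of constants would
give $w_i\le0$. This is impossible, because $w_i(x)\to\alpha_i$.
\end{proof}

\begin{rem}
The first-order term may be eliminated without computing it. By \eqref{e:stat},
$\|2\pi_{4\lambda}-\pi_\lambda-\pi\|_\var=O(\lambda^{-1})$, so the stationary
distributions of two fluid queues give that of the MMBM to second order.
\end{rem}

\appendix
\section{Proof of Lemma \ref{l:key}}

We write $\ell=\log n$. The proof has four steps.
\begin{enumerate}
\item We couple $X$ and $W$ on a grid whose spacing is a large multiple of
$\ell$, with an error which is a small multiple of $\ell$.
\item We give a criterion for a coupling to exist within a prescribed relation.
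\item We use it to couple bridges of length $O(\ell)$ optimally, provided that
they are nearly linear close to their ends.
\item We cut $[0,n]$ into such bridges, at random points of the grid.
\end{enumerate}

Let $H(u)=1-\sqrt{1-u^2}$ for $|u|\le1$. The function $\tilde H(u)=H(u)-u^2/2$
is convex and satisfies $0\le\tilde H(u)\le u^4/2$. Also
$|\tilde H'(u)|\le|u|^3$ for $|u|\le1/2$.

We need the transition law of $(X,\beta)$ (see~\cite{KR}). Given $\beta(0)=a$,
there is no flip before time $t$ with probability $e^{-t}=e^{-tH(\pm1)}$. Apart
from this atom, $(X(t),\beta(t))$ has a density $p_{ac}(t,x)$ at $(x,c)$, for
$|x|<t$. With $z=\sqrt{t^2-x^2}$,
\[
p_{a,-a}(t,x)=\tfrac12e^{-t}I_0(z),\qquad
p_{aa}(t,x)=\tfrac12e^{-t}(t+ax)I_1(z)/z .
\]
The Bessel functions $I_0$ and $I_1$ both equal $e^z(2\pi z)^{-1/2}(1+O(1/z))$
for large $z$. So, for $t\ge1$,
\begin{gather}
C^{-1}(t-|x|)\,t^{-3/2}\le e^{tH(x/t)}p_{ac}(t,x)\le Ct,\label{e:crude}\\
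p_{ac}(t,x)=\frac{e^{-tH(x/t)}}{2\sqrt{2\pi t}}
\Bigl(1+\frac{(a+c)x}{2t}+O\Bigl(\frac1t+\frac{x^2}{t^2}\Bigr)\Bigr)
\quad\text{if }|x|\le t/2 .\label{e:fine}
\end{gather}
In particular, $\P[|X(t)|\ge x]\le Ct^2e^{-x^2/2t}$.

\subsection*{Step 1: the grid}

Given a constant $b_0$ and a large $n$, write $n=2^jb\ell$ with $j$ an integer
and $b_0\le b<2b_0$. The \emph{grid} consists of the multiples of $b\ell$ in
$[0,n]$, and the intervals between consecutive grid points are the
\emph{blocks}. We use the dyadic method of \cite{KMT}. The errors at successive
scales are summable here because $X$ is symmetric.

\begin{prop}\label{p:grid}
For every $q$ there is a constant $C$ with the following property. If $b_0\ge C$
and $n$ is large, the values of $X$ and $W$ on the grid may be coupled in such a
way that, with probability at least $1-n^{-q}$, we have $|X-W|\le C\ell/\sqrt
{b_0}$ on the grid and $|X(n)-W(n)|\le1$.
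\end{prop}

\begin{proof}
Reveal $X(n)$, and then the values of $X$ at the dyadic midpoints down to the
grid, level by level and from left to right. The signs $\beta$ are not revealed.
To each value we apply its conditional distribution function given the earlier
values, randomized at atoms, followed by the standard normal quantile function.
This produces independent standard normal variables. We use them to build $W$ on
the grid by L\'evy's midpoint construction.

Let $\mathcal E$ be the event that $X$ varies by at most $A\sqrt{t\ell}$ between
the ends of each dyadic interval of length $t\ge b\ell$. For $A^2=2q+8$ and
large $n$, we have $\P[\mathcal E]\ge1-n^{-q}$. In the rest of the proof, the
values already revealed satisfy these bounds, and constants depend on $q$ only.

Consider an interval of length $2t$ with known increment $x$. Write the
increments over its two halves as $x_1=x/2+y$ and $x_2=x/2-y$. Apart from atoms,
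the conditional density of $y$ is proportional to
\[
\sum_{a,c,e}u_a\,p_{ac}(t,x_1)\,p_{ce}(t,x_2)\,w_e ,
\]
where the probability vectors $u$ and $w$ account for the increments revealed to
the left and to the right. Applying \eqref{e:fine} to the two adjacent revealed
intervals, we find that $|u_+-u_-|$ and $|w_+-w_-|$ are $O(\sqrt{\ell/t})$. (If
there is no such interval, the vector is uniform.)

Put $\eta=\ell/t\le1/b_0$, and restrict attention to $|y|\le A'\sqrt{t\ell}$,
where $A'$ is large compared with $A$ and $b_0$ is large compared with $A'$. In
the first-order terms of \eqref{e:fine}, the part which involves $c$ cancels in
the sum, and the parts which involve $a$ and $e$ contribute $O(\eta)$. The
density is thus proportional to
\[
\exp\{-tH(x_1/t)-tH(x_2/t)\}\,(1+O(\eta)).
\]
The exponent is an even function of $y$, with second derivative
$-(2/t)(1+O(\eta))$. Hence, in this range, $\xi=y\sqrt{2/t}$ has a density
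proportional to $\exp\{-\xi^2/2+O(\eta(1+\xi^2))\}$. By \eqref{e:crude}, the
conditional probability of the remaining values, atoms included, is at most
$Cn^{4+A^2-A'^2}$. This is negligible compared with
$\eta\bar\Phi(A\sqrt{2\ell})$, where $\bar\Phi$ is the normal tail function.

It follows that, for $0\le s\le A\sqrt{2\ell}$, the conditional probabilities of
$\{\xi>s\}$ and $\{\xi<-s\}$ are both
$\bar\Phi(s)\exp\{O(\eta(1+s^2))\}$. The derivative of $-\log\bar\Phi(s)$ is
bounded below by a multiple of $1+|s|$ for $s\ge-1$. So on $\mathcal E$, where
$|\xi|\le A\sqrt{2\ell}$, the normal variable $Z$ associated with $\xi$
satisfies
\[
|Z-\xi|\le C\eta(1+|\xi|)\le C\ell^{3/2}/t .
\]
The value of $X-W$ at the midpoint differs from the average of its values at the
two ends by $\sqrt{t/2}\,|Z-\xi|\le C\ell^{3/2}t^{-1/2}$. The same argument,
applied to the density $\frac12\sum_{a,c}p_{ac}(n,\cdot)$, gives
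$|X(n)-W(n)|\le C\ell^{3/2}n^{-1/2}$. Summing over $t=b\ell,2b\ell,\ldots$
proves the proposition.
\end{proof}

\subsection*{Step 2: a matching criterion}

The following is a constructive sufficient condition for a coupling of the kind
characterized by Strassen~\cite{Str}. For a set $R$ of pairs $(f,g)$, we write
$R_f$ and $R^g$ for its sections.

\begin{prop}\label{p:match}
Let $P_1$ and $P_2$ be probability measures, and let $R$ be a measurable set of
pairs which contains a measurable rectangle $A_1\times A_2$. If
\[
\int_{A_1^c}\frac{P_1(\mathrm df)}{P_2(R_f)}\le\frac12
\qquad\text{and}\qquad
\int_{A_2^c}\frac{P_2(\mathrm dg)}{P_1(R^g)}\le\frac12,
\]
then some coupling of $P_1$ and $P_2$ is concentrated on $R$.
\end{prop}

\begin{proof}
The system
\[
u(f)=1-\int_{A_2^c\cap R_f}\frac{v(g)P_2(\mathrm dg)}{P_1(R^g)},\qquad
v(g)=1-\int_{A_1^c\cap R^g}\frac{u(f)P_1(\mathrm df)}{P_2(R_f)}
\]
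defines a contraction on pairs of functions with values in $[0,1]$, and so it
has a solution. Consider the measure with density
\[
\bs1_R(f,g)\Bigl\{\bs1_{A_1^c}(f)\frac{u(f)}{P_2(R_f)}
 +\bs1_{A_2^c}(g)\frac{v(g)}{P_1(R^g)}\Bigr\}
\]
with respect to $P_1\otimes P_2$. Its marginals are $P_1-\bs1_{A_1}uP_1$ and
$P_2-\bs1_{A_2}vP_2$. The two missing parts have the same mass and are carried
by $A_1$ and $A_2$. We add their product, divided by that mass.
\end{proof}

The solution is obtained by iteration, so this coupling depends measurably on
any parameters.

\subsection*{Step 3: bridges}

We fix a small absolute constant $\delta>0$; the constants implicit in
$O(\delta)$ and $O(\sqrt\delta)$ are absolute. We then fix $b_0\ge4/\delta^2$
so large that the error in Proposition~\ref{p:grid} is at most $\delta\ell/2$.
Finally, we put $M=\lceil4b_0/\delta^2\rceil$ and let $n\to\infty$. The letter
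$c$ denotes positive constants which may depend on $\delta$ and $b_0$, but not
on $n$.

\emph{From now on, time and level are both measured in units of $\ell$.} Thus
$X$ is still $1$-Lipschitz, $W$ has variance $1/\ell$ per unit of time, and
blocks have length $b$. We divide the blocks into \emph{cells} of length
$h=b/\lceil2b_0/\delta^2\rceil\le\delta^2$. A \emph{polygon} is a continuous
function which is linear on each cell.

Let $t\le8Mb$ be a multiple of $b$. For a path $f$ on $[0,t]$, we write $\hat f$
for the polygon which interpolates it, $\bar f$ for its chord, and $v$ for the
slope of the chord. We define
\[
J(f)=\tfrac12\int_0^tf'^2,\qquad
\cJ(f)=J(f)-\tfrac12tv^2,\qquad
\cH(f)=\int_0^tH(f')-tH(v).
\]
Adding a linear function to $f$ does not change $\cJ(f)$. The convexity of
$\tilde H$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:HJ}
\cH(f)\ge\cJ(f)\ge\|f-\bar f\|^2/(2t).
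\end{equation}

Let $\bar P_1$ be the law of the telegraph path on $[0,t]$, given its levels and
signs at both ends, where $|v|\le1/2$. Let $\bar P_2$ be the law of the Brownian
path, given its levels at both ends.

\begin{prop}\label{p:ld}
The following hold uniformly in $t$ and in the end conditions.
\begin{enumerate}
\item[(a)] Both $\int n^{\cH(\hat f)}\bar P_1(\mathrm df)$ and
$\int_{\{J(\hat g)\le2\}}n^{\cJ(\hat g)}\bar P_2(\mathrm dg)$ are at most
$n^{o(1)}$.
\item[(b)] If $g$ is a polygon with the end points of $\bar P_2$, then
$\bar P_2[\|W-g\|\le\delta/2]\ge\frac12n^{-\cJ(g)}$.
\item[(c)] Let $f$ be a polygon with the end points of $\bar P_1$. Suppose that
$|f'|\le1-c$, except possibly on one interval $I\subset(0,t)$ of consecutive
cells, on which $f'$ is constant and equal to $\pm1$. Then, with
$\bar P_1$-probability at least $n^{-\cH(f)-o(1)}$, we have $\|X-f\|\le\delta$,
and $|X-f|\le\ell^{-2}$ throughout $I$.
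\end{enumerate}
\end{prop}

\begin{proof}
The number of cells is bounded. By \eqref{e:crude}, the law of the increment of
$X$ over one cell is at most
$\ell^Cn^{-hH(x/h)}(\mathrm dx+\delta_h+\delta_{-h})$, and the density of the end
condition is $n^{-tH(v)+o(1)}$. We multiply the cell kernels together and
integrate over a bounded set. The term made of atoms only does not contribute,
since $|v|<1$. This proves the first bound in (a). The second follows in the
same way from the Gaussian density.

Part (b) follows from the Cameron--Martin formula and Jensen's inequality,
because the centred ball of radius $\delta/2$ is symmetric and its probability
tends to one.

For (c), we require $X$ to be within $\ell^{-2}$ of $f$ at the ends of the
cells, and to run along $I$ in the direction of $f$ without a flip. The run has
probability $n^{-|I|}$, given the right initial sign. On every other cell, the
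lower bound in \eqref{e:crude} gives a factor $n^{-hH(f')-o(1)}$ for any choice
of signs. The widths of the windows contribute a power of $\ell$. Both paths are
$1$-Lipschitz, so $\|X-f\|\le h+\ell^{-2}\le\delta$.
\end{proof}

Suppose now that $t\ge2b$. The \emph{end blocks} are $[0,b]$ and $[t-b,t]$. A
telegraph path is \emph{calm} if, on each end block, it stays within $1/10$ of
its chord over that block. A Brownian path is \emph{calm} if the same holds with
$\delta$ in place of $1/10$. A telegraph path is \emph{regular} if it is calm. A
Brownian path $g$ is \emph{regular} if it is calm, $\|g-\hat g\|\le\delta$, and
$J(\hat g)\le1+\delta$.

\begin{prop}\label{p:local}
Suppose that the levels prescribed by $\bar P_1$ and $\bar P_2$ differ by at
most $\delta$ at each end. For $i=1,2$, let $P_i$ be a probability measure such
that $P_i\le c^{-1}\bar P_i$, and $P_i\ge c\bar P_i$ on the set of calm paths.
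If $n$ is large, there is a coupling $(f,g)$ of $P_1$ and $P_2$ such that
\begin{equation}\label{e:local}
\|f-g\|\le\max\bigl\{\tfrac14-\delta,\ \omega(g;[0,t])+\ell^{-2}\bigr\}
\end{equation}
whenever both paths are regular.
\end{prop}

\begin{proof}
Let $R$ consist of the pairs which satisfy \eqref{e:local} or contain an
irregular path. Let $A_1$ and $A_2$ consist of the paths which are irregular or
lie within $1/10$ of their chord over $[0,t]$. Then $A_1\times A_2\subset R$. By
Propositions~\ref{p:match} and~\ref{p:ld}(a), it suffices to prove that
\begin{align}
P_2(R_f)&\ge n^{-\cH(\hat f)+c-o(1)}\qquad\text{for }f\notin A_1,\label{e:Rf}\\
P_1(R^g)&\ge n^{-\cJ(\hat g)+c-o(1)}\qquad\text{for }g\notin A_2.\label{e:Rg}
\end{align}
We write $\bar f$ and $\bar g$ for the two chords over $[0,t]$, which are
determined by the end conditions, and $v$ for the slope of $\bar f$.

Let $f\notin A_1$. Let $f_1$ be $\hat f$ with both end blocks replaced by their
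chords, and put
\[
g=\bar g+\Bigl(1-\frac{\delta}{2t}\Bigr)(f_1-\bar f).
\]
Then $\|g-f\|\le1/10+2\delta$, and
$\cJ(g)\le(1-\delta/2t)\,\cH(\hat f)$. By \eqref{e:HJ},
$\cH(\hat f)\ge1/(800t)$, so $\cJ(g)\le\cH(\hat f)-c$. Every path within
$\delta/2$ of $g$ is calm and belongs to $R_f$. Thus \eqref{e:Rf} follows from
Proposition~\ref{p:ld}(b).

Now let $g\notin A_2$, and write $\omega=\omega(g;[0,t])$. Let $g_1$ be obtained
from $\hat g$ by replacing both end blocks by their chords and adding
$\bar f-\bar g$. It has the end points of $\bar P_1$, and
\begin{equation}\label{e:g1}
\|g_1-g\|\le2\delta,\qquad\cJ(g_1)\le\cJ(\hat g),\qquad J(g_1)\le1+2\delta .
\end{equation}
The last inequality holds because the total increments of $g_1$ and $\hat g$
differ by at most $2\delta$, and the latter is at most $\sqrt{3t}$ in absolute
value. On the end blocks, $|g_1'|\le\sqrt{3/b}\le\delta$.

We shall construct a polygon $f$ as in Proposition~\ref{p:ld}(c), with
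\begin{equation}\label{e:goal}
\cH(f)\le\cJ(g_1)-c,
\end{equation}
such that all the paths described in that proposition are calm and belong to
$R^g$. This will prove \eqref{e:Rg}. There are two cases.

\paragraph{Case 1: $\omega\le\frac14-8\delta$.}
Put $r=\frac14-5\delta$. Consider the polygons which are linear on the end
blocks, have the same end points as $g_1$, and lie within $r$ of $g_1$. Let $f$
minimize $J$ among them. This is a taut string; see \cite{LS} for taut strings
around Brownian paths. A path within $\delta$ of $f$ is calm and lies within
$\frac14-2\delta$ of $g$. On the end blocks,
$|f'|\le\sqrt{3/b}+r/b\le\delta$.

By minimality, $f'$ jumps up only where $f=g_1+r$, and down only where
$f=g_1-r$. Let $U$ be the total variation of $f'$. Summation by parts gives
$\int f'(g_1'-f')=rU$, so that
\begin{equation}\label{e:gain}
E:=\cJ(g_1)-\cJ(f)=J(g_1)-J(f)=rU+\tfrac12\int_0^t(g_1'-f')^2 .
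\end{equation}
Let $\theta=\max|f'|$.

Suppose first that $\theta\le1/100$. Since $v$ is the average of $f'$, we have
$|f'-v|\le U$, and
\[
\cH(f)-\cJ(f)=\int_0^t\bigl(\tilde H(f')-\tilde H(v)\bigr)
\le U\theta\int_0^t(f'^2+v^2)\le5U\theta\le rU .
\]
Either $\|f-g_1\|=r$, or $f=\bar f$, in which case
$\|f-g_1\|\ge1/10-\delta$ because $g\notin A_2$. In both situations the integral
in \eqref{e:gain} is at least $1/(400t)$, and \eqref{e:goal} follows.

Suppose next that $\theta>1/100$. Take a maximal interval on which $f'$ is
constant and equal to $\pm\theta$, and let $\tau$ be its length. It lies between
the end blocks, and $f$ touches opposite sides of the tube at its two ends. The
increment of $g_1$ over this interval therefore has absolute value
$\theta\tau+2r$. Since $\omega(g_1;[0,t])\le r-\delta$, we obtain
$\theta\le1-2\delta/t$, as Proposition~\ref{p:ld}(c) requires.

Furthermore, $U\ge2(\theta-\delta)$ and $\theta^2\tau/2\le J(f)\le1+2\delta$. So
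\eqref{e:gain} gives
\[
E\ge2r(\theta-\delta)+2r^2/\tau\ge\theta/2+\theta^2/16-O(\delta).
\]
On the other hand,
$\int\tilde H(f')\le\theta^2J(f)\le\theta^2(1+2\delta-E)$. Consequently
\[
\cJ(g_1)-\cH(f)\ge(1+\theta^2)E-\theta^2-2\delta
\ge\tfrac12\theta(1-\theta)^2+\theta^2/16-O(\delta),
\]
and this proves \eqref{e:goal} if $\delta$ is small.

\paragraph{Case 2: $\omega>\frac14-8\delta$.}
Let $[s_1,s_2]$, of length $\tau$, attain the supremum which defines $\omega$.
By symmetry we may assume that $g(s_2)-g(s_1)=\tau+2\omega$. By \eqref{e:g1},
the increment of $g_1$ over this interval is $\tau+y$, where
$y\ge2\omega-4\delta\ge\frac12-20\delta$. Hence
\[
1+2\delta\ge\tfrac12\int_{s_1}^{s_2}g_1'^2\ge\frac{(\tau+y)^2}{2\tau}
=2y+\frac{(\tau-y)^2}{2\tau}.
\]
We deduce that
\begin{equation}\label{e:rigid}
\omega=\tfrac14+O(\delta),\quad\tau=\tfrac12+O(\sqrt\delta),\quad
\int_{s_1}^{s_2}(g_1'-2)^2=O(\delta),\quad
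\int_{[0,t]\setminus[s_1,s_2]}g_1'^2=O(\delta).
\end{equation}
In particular, $[s_1,s_2]$ overlaps the end blocks by a length $O(\delta)$ at
most.

Choose cell boundaries $s_0$ and $s_3$ such that $s_1-s_0$ and $s_3-s_2$ lie in
$[\frac1{20},\frac1{20}+\delta]$. On $I=[s_0,s_3]$, define
\[
f(s)=g(s_1)+\omega+(s-s_1).
\]
Because $[s_1,s_2]$ attains the supremum, we have $|g-f|\le\omega$ on
$[s_1,s_2]$, $g-f\le\omega$ on $[s_2,s_3]$, and $g-f\ge-\omega$ on $[s_0,s_1]$.
By \eqref{e:rigid},
\[
g(s)-f(s)=\omega-(s-s_2)+O(\sqrt\delta)\qquad\text{on }[s_2,s_3],
\]
and symmetrically on $[s_0,s_1]$. Thus $|g-f|\le\omega$ on the whole of $I$, and
$|g_1-f|=\frac15+O(\sqrt\delta)$ at $s_0$ and at $s_3$.

On $[s_3,t]$ we put $f'=g_1'\bs1_{\{|g_1'|\le1/4\}}+k$, where the constant $k$
is chosen so that $f(t)=g_1(t)$. By \eqref{e:rigid}, the discarded part of
$g_1'$ has $L^1$ norm $O(\delta)$. Therefore $|k|\le1/(t-s_3)\le2/b_0$. On this
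interval we then have $|f'|\le1/2$, $|f-g_1|\le\frac15+O(\sqrt\delta)$ and
$\int H(f')=O(\delta)$. We define $f$ on $[0,s_0]$ in the same way.

On each end block, $f$ is linear with slope $O(\delta)$, except on a stretch of
length at most $\frac1{20}+O(\delta)$ which belongs to $I$. So every path within
$\delta$ of $f$ is calm. The paths described in Proposition~\ref{p:ld}(c) are
within $\omega+\ell^{-2}$ of $g$ on $I$, and within $\frac15+O(\sqrt\delta)$ of
$g$ elsewhere. They therefore belong to $R^g$. Finally,
$\int H(f')=\frac35+O(\sqrt\delta)$, while $J(g_1)\ge1-40\delta$ and
$H(v)\ge v^2/2$. This gives \eqref{e:goal}.
\end{proof}

\subsection*{Step 4: the cuts}

If we joined the bridges at fixed points, some of those points would fall inside
a fast stretch of $W$, and the paths would not be calm. We therefore choose the
points at random, in a way which reveals little about either path.

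Call a block \emph{rough for $W$} if $W$ deviates from its chord over the block
by more than $\delta$. Call it \emph{rough for $X$} if $X$ deviates from its
chord by more than $1/10$, and its increment is at most $b/2$ in absolute value.
Given the grid values, which for $X$ now include the signs, the blocks are
independent. Each is rough with conditional probability at most
\[
p=n^{-\delta^2/(2b_0)}.
\]
For $W$ this is the usual bound on a Brownian bridge. For $X$ it follows from
\eqref{e:HJ}, Proposition~\ref{p:ld}(a) and Markov's inequality.

For each of the two processes separately, we \emph{mark} every rough block. We
mark every other block independently with probability $(p-p')/(1-p')$, where
$p'$ is the conditional probability that this block is rough given the grid
values. For both processes, the marks are then independent Bernoulli variables
with parameter $p$, and they are independent of the grid values.

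Number the grid points $0,1,\ldots,2^j$. Partition the even ones into
consecutive \emph{groups}: the singleton $\{0\}$, then groups of between $M$ and
$2M$ points, and lastly the singleton $\{2^j\}$. Each block is adjacent to
exactly one even point. An even point is \emph{free} if its adjacent blocks are
unmarked. If every group contains a free point, we choose one uniformly in each
group, and we call the chosen points the \emph{cuts}. Otherwise we say that the
choice \emph{fails}, and we take all the grid points as cuts.

Failure has probability at most $2p+n(2p)^M$, which tends to zero. Consecutive
cuts are never more than $8Mb$ apart, and they are at least $2b$ apart if there
is no failure. The set $\mathcal C$ of cuts has the same law for both processes,
and it is independent of the grid values.

We now examine the conditional laws of the pieces between cuts, starting with
$X$. For a set $\mathcal C=\{c_0,c_1,\ldots\}$ without failure, the probability
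of $\mathcal C$ given the whole path is a product $\prod_i\psi_i$. The factor
$\psi_i$ depends only on the blocks adjacent to the points of the $i$th group.
It is zero if a block adjacent to $c_i$ is rough, and otherwise it lies between
$(1-p)^2/(2M)\ge1/(4M)$ and $1$.

Condition on $\mathcal C$, on the levels and signs at the cuts, and on all the
pieces other than $[c_i,c_{i+1}]$. The law of that piece then has a density
proportional to $\psi_i\psi_{i+1}$ with respect to the bridge law. Under the
bridge law, neither end block is rough with probability at least $1-2p$. So the
density is zero if an end block is rough, and it lies between $(4M)^{-2}$ and
$2(4M)^2$ otherwise. By averaging, the same bounds hold if, among the other
pieces, we condition only on the earlier ones. The argument applies to $W$
without change. These conditional laws therefore satisfy the density hypothesis
of Proposition~\ref{p:local}.

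The coupling is constructed as follows.
\begin{enumerate}
\item Draw the grid values of $X$ and $W$ by Proposition~\ref{p:grid}, and draw
the signs at the grid points given the grid values of $X$.
\item Draw $\mathcal C$ independently, and retain only the levels and signs at
the cuts.
\item Draw the pieces from left to right. Each piece of each process is drawn
from its conditional law given $\mathcal C$, the values of that process at the
cuts, and the earlier pieces of that process. We couple the pieces of
$d/\ell+X$ and $W$ by Proposition~\ref{p:local} if there is no failure and its
hypotheses hold. Otherwise we draw them independently.
\end{enumerate}
Each process is thereby built from its own conditional laws, and so it has the
correct distribution.

Now we verify the two claims of the lemma. With probability tending to one, all
of the following hold.
\begin{itemize}
\item The choice of cuts does not fail, and $|d/\ell+X-W|\le\delta$ at every
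cut.
\item The increment of $X$ over every block is at most $b/2$ in absolute value.
Indeed, one block violates this with probability at most $n^{-b/8+o(1)}$.
\item We have $|W-\hat W|\le\delta$ everywhere. One cell violates this with
probability at most $2n^{-2\delta^2/h}\le2n^{-2}$.
\item We have $J(\hat W)\le1+\delta$ on every run of at most $8M$ blocks. For
one run, $2\ell J(\hat W)$ is a chi-square variable with a bounded number of
degrees of freedom, so the probability of a violation is $n^{-1-\delta+o(1)}$.
\end{itemize}
On this event, Proposition~\ref{p:local} has been applied to every piece. No end
block is rough, so all the pieces are regular and \eqref{e:local} holds on each
of them. In the original units, this means that
\[
\|d+X-W\|\le\max\bigl\{(\tfrac14-\delta)\ell,\ \omega(W;[0,n])+1/\ell\bigr\}.
\]
By Lemma~\ref{l:gumbel}, the second term is the larger with probability tending
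to one. This proves \eqref{e:keya}.

Finally, still in the original units, $n$ is always a cut and consecutive cuts
are at most $8Mb\ell$ apart. With probability at least $1-n^{-q}$, we have
$|X(n)-W(n)|\le1$ and $|X-W|\le\delta\ell$ at all the cuts. The path $X$ is
$1$-Lipschitz. For a suitable $C_q$, the oscillation of $W$ over every interval
of length $8Mb\ell$ is at most $C_q\ell$, except with probability $n^{-q}$. This
proves \eqref{e:keyb}. \qed

\end{document}
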